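# Sharp equation-of-state-independent limits on compact stars within the Eddington-inspired Born-Infeld theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static stars in Eddington-inspired Born-Infeld (EiBI) gravity with coupling $\kappa>0$ and an essentially arbitrary equation of state (EOS). We prove that every EOS supports every mass that pressureless matter supports. At each such mass, the star of lowest central pressure is at least as large as the pressureless star. One mass and radius therefore give an upper limit on $\kappa$ which is EOS independent and optimal. For example, $R\le 6M$ requires $\kappa<11M^2$. We also prove that, as $\kappa\to\infty$, the rescaled masses and the compactness converge to their pressureless values, uniformly along the whole stellar sequence. The maximum compactness thus saturates at a universal value, which we show is at most $0.35$. Finally, for every causal EOS, a positive $\kappa$ gives larger radii than general relativity and never lowers the maximum mass.

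## I. INTRODUCTION

General relativity (GR) is well tested in vacuum, but its coupling to dense matter is not. Compact stars probe this coupling. However, a change in gravity can be imitated by a change in the poorly known EOS, so it is important to find predictions that hold for all EOSs.

The EiBI theory of Bañados and Ferreira [1], reviewed in Ref. [2], shows this difficulty clearly. Delsate and Steinhoff [3] showed that for a perfect fluid it is GR for an auxiliary metric with an "apparent" EOS. Pani, Cardoso and Delsate [4] found that $\kappa>0$ allows stars of pressureless matter, and numerically that their compactness reaches $M/R\sim0.3$.

Qauli, Sulaksono, Ramadhan and Husin [5] integrated the stellar equations for several EOSs. They obtained $16\lesssim\kappa/\mathrm{km}^2\lesssim47$ for one hyperonic model and stressed that the range depends strongly on the EOS. They also observed that the maximum compactness saturates at large $\kappa$, below the causal value $\simeq0.35$. Later numerical studies, such as Ref. [6], also use specific EOSs.

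Less is known without an EOS. Avelino [7] argued that the Jeans length of pressureless matter sets a minimum size, and estimated $\kappa<R^2/2\pi^2$ in our units. This is an order-of-magnitude statement, since the Newtonian pressureless star [4] already has $\kappa=2R^2/\pi^2$. Feng, Geng and Luo [8] derived a Buchdahl-type inequality whose correction depends on the unknown interior, under extra monotonicity and energy conditions. Scattering data give far stronger limits if the theory is applied to elementary particles [9]. Here we use only its macroscopic fluid equations.

In this work we replace the model-dependent upper limit of Ref. [5] by the optimal EOS-independent one (Theorem 1). We prove the saturation of compactness for all EOSs and identify its limit (Theorem 2). We also prove the growth of mass and radius with $\kappa$ that underlies the lower limit in Ref. [5] (Theorem 3).

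Section II sets up the formalism, Sec. III contains the results and their proofs, and Sec. IV concludes.

## II. FORMALISMS

We use $G=c=1$, no cosmological constant, and the normalization of Ref. [5]. The letter $K$ denotes positive constants.

### A. Equations of state

An *EOS* is an unbounded continuous curve in the $(\epsilon,P)$ plane that starts at the origin and along which $\epsilon$ and $P$ are both nondecreasing. We assume only that

$$P\le K\epsilon^\Gamma\quad\text{for small }P,\text{ with some }\Gamma\in(4/3,2].\tag{1}$$

First-order phase transitions, self-bound matter and the pressureless EOS $P\equiv0$ are included. The EOS is *causal* if $\epsilon-P$ is nondecreasing along the curve.

### B. The apparent EOS

Put $a=\sqrt{1+8\pi\kappa\epsilon}$, $b=\sqrt{1-8\pi\kappa P}$, $A=a/b^3$ and $B=1/(ab)$. The physical and auxiliary metrics are related by $g_{tt}=Aq_{tt}$ and $g_{ij}=Bq_{ij}$. The metric $q$ solves Einstein's equations for a perfect fluid with apparent density $\rho$ and pressure $p$ given by [3,8]

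$$x\equiv8\pi\kappa\rho=1+\frac{A-3B}{2},\qquad y\equiv8\pi\kappa p=\frac{A+B}{2}-1.\tag{2}$$

Differentiation gives

$$2\,dx=(A+3B)\frac{da}{a}-3(A-B)\frac{db}{b},\qquad 2\,dy=(A-B)\frac{da}{a}-(3A+B)\frac{db}{b}.\tag{3}$$

Along an EOS, $a$ increases, $b$ decreases and $A>B$. Hence $\rho(p)$ is increasing and locally Lipschitz on $0<p<\infty$. Near the origin $x\sim8\pi\kappa\epsilon$ and $y=8\pi\kappa P+O(x^2)$, so $\rho(p)$ also obeys (1).

Equation (3) also gives the apparent enthalpy,

$$h\equiv\int_0^p\frac{dp}{\rho+p}=\int_0^P\frac{dP}{\epsilon+P}+\frac12\ln A.\tag{4}$$

Since $AB=b^{-4}$, Eq. (2) implies

$$x+y=2\sqrt{(1+y)^2-b^{-4}}.\tag{5}$$

So at given apparent pressure, a larger physical pressure means a *smaller* apparent density. The densest case is $b=1$, and for every EOS

$$\rho(p)\le\rho_d(p;\kappa)\equiv\sqrt{4p^2+\frac{p}{\pi\kappa}}-p,\tag{6}$$

where the subscript $d$ denotes pressureless matter.

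We also have $y\ge\sqrt{AB}-1\ge0$. Thus the apparent pressure is never negative, and the apparent fluid obeys the strong energy condition for every $\kappa>0$. The negative apparent pressures reported in Ref. [5] are incompatible with Eq. (2), and the violation anticipated there does not occur.

### C. Compact stars and trial stars

A *star* is a regular solution of

$$\frac{dm}{dr}=4\pi r^2\rho,\qquad\frac{dp}{dr}=-(\rho+p)\frac{m+4\pi r^3p}{r(r-2m)},\tag{7}$$

with central pressure $c=p(0)$, continued to $p(R)=0$. At the surface $a=b=1$ and $g=q$, so $R$ and $M=m(R)$ are the physical radius and mass. A density jump in the EOS becomes a shell of constant $P$ [10]. In particular, self-bound matter carries a pressureless outer shell, without which $q$ could not be matched to the vacuum. Our arguments use only $q$, and do not depend on the smoothness of $g$ at the surface [11].

We call a star *primary* if all stars with the same EOS and $\kappa$ but lower $c$ are lighter. There is at most one primary star of each mass. An ordinary neutron star below the maximum mass is primary, provided it is heavier than all white dwarfs of its EOS. The denser member of a pair of twins is not primary.

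For positive, nondecreasing, locally Lipschitz $\rho(p)$ we use two standard facts. There is a unique regular solution for each $c>0$, and it depends continuously on $c$ and on the EOS [12]. It satisfies $2m/r\le8/9$ everywhere [13].

It is convenient to use $p$ as the independent variable and to replace $m$ by $W=m+\frac{4\pi}{3}r^3p$. Then (7) becomes

$$\frac{dr}{dp}=-\frac{\Phi}{\rho+p},\qquad\frac{dW}{dp}=-\Psi,\tag{8}$$

$$\Phi=\frac{r(r-2m)}{m+4\pi r^3p},\qquad\Psi=4\pi r^2\Phi-\frac{4\pi}{3}r^3.$$

The functions $\Phi$ and $\Psi$ of $(r,W,p)$ are smooth for $0<2m<r$ and do not involve the EOS. With $u=m/r$ and $v=4\pi r^2p$, differentiation gives

$$\left.\frac{\partial\Psi}{\partial r}\right|_{W,p}=4\pi r^2\,\frac{u(4-7u)+2v(1-u)+v^2}{(u+v)^2}>0.\tag{9}$$

**Lemma 1.** *Every star has finite radius, and $(r,W)$ is continuous in $(p,c)$ on $0\le p\le c$. As $c\to0$, the quantities $M$, $M/R$ and $\max_pW$ tend to zero.*

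*Proof.* We follow the idea of Ref. [14]. By (1), $\rho\ge Kh^n$ on bounded ranges of $h$, with $n=1/(\Gamma-1)<3$. For $r\le R/2$, Eq. (7) gives $h(r)\ge m(r)(1/r-1/R)\ge m/2r$. Also $m\ge4\pi\rho r^3/3$. Therefore

$$r^2\le\frac{3h}{2\pi\rho},\qquad m\le2rh\le Kh^{(3-n)/2}\qquad(r\le R/2).\tag{10}$$

If $R$ were infinite, then $2m<r$ would force $p\to0$, and (10) would give $m\to0$. This is impossible.

The mean density decreases outwards, so $M\le8m(R/2)$. Hence $M\le Kh(0)^{(3-n)/2}$ and $M/R\le8h(0)$. Also $W\le M(1+p/\rho)$. Finally, continuity up to $p=0$ follows from (8) and Gronwall's inequality, because $1/(\rho+p)$ is integrable. ∎

A *trial star* is any regular solution of (7) with finite radius, $2m<r$, and $p>0$ for $r<R$. Its density must be bounded, positive for $r<R$, and continuous at the centre. No EOS is prescribed for it.

Our tool is the next lemma. It makes precise the familiar expectation behind the extremal-EOS arguments of GR [15].

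**Lemma 2.** *Let $\rho_1(p)$ be an apparent EOS. Suppose that a trial star of mass $M_2$, radius $R_2$ and central pressure $c_2$ has density $\rho_2>\rho_1(p)$ at every $r<R_2$. Then $\rho_1$ has a primary star with mass $M_2$, radius greater than $R_2$, and central pressure below $c_2$.*

*Proof.* Define

$$\Delta(p;c)=W_1(p;c)-W_2(p),\qquad\mathcal G(c)=\max_{0\le p\le c}\Delta(p;c).$$

By Lemma 1, $\mathcal G$ is continuous and is negative for small $c$.

Near a centre of density $\rho$ and pressure $c$,

$$W\sim K\,(c-p)^{3/2}(\rho+c)^{-1/2}(\rho+3c)^{-3/2},$$

with a universal $K$. Hence $\Delta(p;c_2)>0$ for $p$ slightly below $c_2$, and so $\mathcal G(c)>0$ for $c$ slightly below $c_2$.

Let $c_0<c_2$ be the first zero of $\mathcal G$, and let $p_0$ be the largest zero of $\Delta(\cdot\,;c_0)$. Then $p_0<c_0$, and $\Delta<0$ on $(p_0,c_0]$. So $d\Delta/dp\le0$ at $p_0$. By (8) and (9), $E\equiv r_1-r_2\ge0$ there.

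Suppose that $E(p_0)=0$, and put

$$I(p)=\int_{p_0}^p\Phi_2\left(\frac1{\rho_1+p}-\frac1{\rho_2+p}\right)dp.$$

This is positive and increasing for $p>p_0$. Subtracting the two copies of (8) gives

$$E=-I-\int_{p_0}^p\frac{\Phi_1-\Phi_2}{\rho_1+p}\,dp,\qquad\Delta=-\int_{p_0}^p(\Psi_1-\Psi_2)\,dp.$$

Gronwall's inequality gives $|E|+|\Delta|\le KI$ near $p_0$. Inserting this bound, we find $E=-I+o(I)$ and $\Delta=o(I)$ as $p\downarrow p_0$. Then $d\Delta/dp=I\,\partial_r\Psi+o(I)>0$, which contradicts $\Delta<0$.

Thus $E(p_0)>0$, and so $d\Delta/dp<0$ at $p_0$. If $p_0$ were positive, $\Delta$ would be positive just below it, contrary to $\mathcal G(c_0)=0$. Hence $p_0=0$, which means $M_1(c_0)=M_2$ and $R_1(c_0)>R_2$. For $c<c_0$ we have $M_1(c)-M_2\le\mathcal G(c)<0$, so this star is primary. ∎

## III. RESULTS AND DISCUSSION

### A. The minimum radius and the upper limit of $\kappa$

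Pressureless stars form a single family once lengths are measured in units of $\sqrt\kappa$. Let $\mathcal M$ be the set of their rescaled masses $\mu=M/\sqrt\kappa$, and let $\mu_*=\sup\mathcal M$. By Lemma 1, $\mathcal M$ is an interval with left endpoint $0$. For pressureless matter $x\ge h$, so (10) gives $R^2\le48\kappa$, and $\mu_*$ is finite. Let $\sqrt\kappa\,\varrho(\mu)$ be the radius of the primary pressureless star of mass $\mu\sqrt\kappa$.

**Theorem 1.** *The following hold for every EOS and every $\kappa>0$.*

*(i) Suppose that a trial star of mass $M$ and radius $R_t$ satisfies*

$$\pi\kappa(\rho-p)(\rho+3p)\ge p\qquad(r<R_t).\tag{11}$$

*Then the EOS has a primary star of mass $M$ and radius $R\ge R_t$. If (11) is strict for all $r<R_t$, then $R>R_t$.*

*(ii) For each $\mu\in\mathcal M$ the EOS has a primary star of mass $M=\mu\sqrt\kappa$, and*

$$R\ge\sqrt\kappa\,\varrho(M/\sqrt\kappa).\tag{12}$$

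*In particular, the supremum of the masses obeys $M_{\max}\ge\mu_*\sqrt\kappa$.*

*(iii) The function $\mu/\varrho(\mu)$ is strictly increasing. A primary star with $M/R\ge\mu/\varrho(\mu)$ requires*

$$\kappa\le(M/\mu)^2.\tag{13}$$

*The bounds (12) and (13) cannot be improved, even among causal EOSs.*

*Proof.* (i) Condition (11) says that $\rho\ge\rho_d(p;\kappa)$. The strict case therefore follows from (6) and Lemma 2.

In the general case, multiply all lengths of the trial star by $\lambda<1$. This multiplies $\rho$ and $p$ by $\lambda^{-2}$ and makes (11) strict. We obtain primary stars of mass $\lambda M$ and radius greater than $\lambda R_t$. As $\lambda\uparrow1$ their central pressures increase and stay bounded. By Lemma 1 they converge to a star of mass $M$ and radius at least $R_t$. Every star of lower central pressure is lighter than one of the approximating stars, so the limit is primary.

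(ii) Use the primary pressureless star as the trial star. It satisfies (11) with equality.

(iii) Use the primary pressureless star of mass $M$ at coupling $\kappa_0=(M/\mu)^2$. For $\kappa>\kappa_0$ it satisfies (11) strictly. Hence the primary star of mass $M$ has $M/R<\mu/\varrho(\mu)$, which proves (13). Applying this to the pressureless EOS itself gives the monotonicity.

Equality in (12) and (13) holds for the pressureless EOS, which is causal. It also holds for any self-bound EOS whose density at zero pressure exceeds the central density of that pressureless star. ∎

Part (i) yields explicit limits without solving for $\varrho$. Given a primary star $(M,R)$, any trial star with the same mass and radius that has $\rho>p$ gives

$$\kappa\le\sup_{r<R}\frac{p}{\pi(\rho-p)(\rho+3p)}.\tag{14}$$

Nothing is lost in this method, since a pressureless trial star gives (13).

**A closed formula.** Buchdahl's exact solution [16] has $\rho=12\sqrt{p_*p}-5p$. With $C=M/R$, its central pressure is $36p_*C^2$ and its radius obeys $R^2=\pi(1-C)^2/[288p_*(1-2C)]$. Setting $\sigma=\sqrt{p/p_*}\le6C$, the ratio in (14) equals $1/[12\pi p_*(2-\sigma)(6-\sigma)]$. Hence every primary star with $C<1/3$ requires

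$$\kappa\le\frac{2R^2}{\pi^2}\,\frac{1-2C}{(1-C)^3(1-3C)}.\tag{15}$$

As $C\to0$ this tends to the Newtonian pressureless value [4], so it is asymptotically sharp.

For neutron stars, a tailored trial star does better.

**Corollary.** *If $\kappa\ge11M^2$, every EOS has a primary star of mass $M$, and its radius exceeds $6M$.*

*Proof.* Let $s=1-r^2/R_t^2$, $\hat\rho=8\pi R_t^2\rho$ and $\hat p=8\pi R_t^2p$. Choose

$$\gamma\equiv\frac{2mR_t^2}{r^3}=\frac13+\frac s2+\frac{s^2}5,\qquad\text{so that}\qquad\hat\rho=1.7s+1.4s^2,\quad R_t=6M.$$

The pressure is determined by $\hat p(0)=0$ and

$$\frac{d\hat p}{ds}=\frac{3(\hat\rho+\hat p)(\gamma+\hat p)}{N},\qquad N=8-2s+3.6s^2+2.4s^3>0.$$

Put $\Pi=s^2(0.108+0.19s+0.145s^2)$. Exact expansion gives, on $0\le s\le1$,

$$\begin{aligned}\frac{N\Pi'-3(\hat\rho+\Pi)(\gamma+\Pi)}{s}&=0.028+0.07s+0.2548s^2-1.381992s^3+1.46388s^4\\&\quad+0.49374s^5-0.1653s^6-0.063075s^7\\&\ge(0.028+0.07s-0.09s^2)+s^2(0.34-1.39s+1.46s^2)>0.\end{aligned}$$

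The first bracket is concave and positive at both ends, and the second has negative discriminant. So $\Pi$ is a supersolution, and $0<\hat p\le\Pi$ on $(0,1]$. Next,

$$\begin{aligned}\frac{(\hat\rho-\Pi)(\hat\rho+3\Pi)-26.2\,\Pi}{s^2}&=0.0604+0.1492s-0.925592s^2+0.90188s^3\\&\quad+0.20374s^4-0.1653s^5-0.063075s^6\\&\ge0.06+0.149s-0.926s^2+0.876s^3\\&\ge(s-0.61)^2(0.876s+0.14272)+0.004>0.\end{aligned}$$

The function $z\mapsto(\hat\rho-z)(\hat\rho+3z)-26.2z$ is concave and is positive at $z=0$ and $z=\Pi$. It is therefore positive at $z=\hat p$. Since $8R_t^2/\kappa\le288/11<26.2$, condition (11) holds strictly. ∎

Thus a primary $1.4M_\odot$ star with $R\le12.4$ km requires $\kappa\lesssim47\ \mathrm{km}^2$, or $8\pi G\kappa\lesssim0.079\ \mathrm{m^5\,kg^{-1}\,s^{-2}}$. This is the size of the limit that Ref. [5] obtained for one nuclear model, and it now holds for all EOSs.

A recent analysis of PSR J0437−4715 gives $M=1.377^{+0.038}_{-0.034}M_\odot$ and $R=11.35^{+0.40}_{-0.39}$ km [17]. Throughout these intervals $R<6M$. If this star is primary and its rotation is neglected, the limit is $\kappa<45.5\ \mathrm{km}^2$ at the central mass.

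Some branch condition is needed in (12). Past a mass maximum, pressureless stars themselves are smaller than the primary star of the same mass. This follows from Theorem 1(i) and uniqueness for (8) from the surface inwards.

### B. Saturation of the compactness

The next theorem needs no branch, stability or causality condition. Let $C_*$ be the supremum of $M/R$ over pressureless stars.

**Theorem 2.** *Fix any EOS and label its stars by $y_c=8\pi\kappa c$. As $\kappa\to\infty$, the functions $M/\sqrt\kappa$ and $M/R$ converge to those of pressureless stars, uniformly on $0<y_c<\infty$. Consequently*

$$\frac{M_{\max}}{\sqrt\kappa}\to\mu_*,\qquad\sup\frac MR\to C_*.$$

*Moreover, $C_*\le7/20$.*

It follows that, for all sufficiently large $\kappa$, every star obeys $R>2.83M$. This is the causal limit of GR [18].

*Proof of convergence.* We measure lengths in units of $\sqrt\kappa$ and write $x_\kappa(y)$ for the apparent EOS.

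Since $P<1/8\pi\kappa$, condition (1) shows that the first term on the right of (4) is at most some $\eta_\kappa\to0$. Also $A=1+y+(x+y)/2$, so at given $y$ it is largest for pressureless matter. Thus $h_\kappa(y)\le h_d(y)+\eta_\kappa$. With (6), this gives

$$\int_0^\infty\left|\frac1{x_\kappa+y}-\frac1{x_d+y}\right|dy\le\eta_\kappa.\tag{16}$$

Since the $x_\kappa$ are monotone, $x_\kappa\to x_d$ locally uniformly on $(0,\infty)$.

Furthermore $x-y=2(1-B)$ and $B^3\le A\le2+2y$. So $\omega\equiv x/y$ satisfies, for all EOSs,

$$|\omega-1|\le Ky^{-2/3}\qquad(y\ge1).\tag{17}$$

In particular $\omega_\kappa\to\omega_d$ uniformly on every half-line $y\ge y_0>0$. We now treat three ranges of $y_c$.

*Small $y_c$.* In rescaled variables, (1) holds with a constant independent of large $\kappa$. The bounds in Lemma 1 then make $M/\sqrt\kappa$ and $M/R$ uniformly small.

*$y_c$ in a compact interval.* Near the centre, the solutions converge because the EOSs converge uniformly. From there to the surface, they converge by (8), (16) and Gronwall's inequality.

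*Large $y_c$.* We use scale-invariant variables, as in dynamical-systems treatments of relativistic stars [19]:

$$X=\frac{m}{r-2m},\qquad Y=\frac{4\pi r^3p}{r-2m}.$$

With a dot denoting $d/d\ln r$ and with $\theta=-\ln y$,

$$\dot X=(\omega Y-X)(1+2X),\qquad\dot Y=Y[2-(3+\omega)X+(\omega-1)Y],\qquad\dot\theta=(1+\omega)(X+Y).\tag{18}$$

For $\omega\equiv1$, the function $L=Y-\frac12\ln Y+2X-2\ln(1+2X)$ obeys $\dot L=-(2X-1)^2$. By LaSalle's principle, the regular solution tends to $(\frac12,\frac12)$. The eigenvalues at this point are $-1\pm i\sqrt3$.

Hence, in a suitable Euclidean norm, there are a ball $U$ about this point and constants $\delta,\nu>0$ with two properties. While $|\omega-1|\le\delta$, the ball is forward invariant. Also, the distance $\ell$ between two solutions in $U$ obeys

$$d\ell/d\theta\le-\nu\ell+K|\omega_1-\omega_2|.$$

The regular solution with $\omega\equiv1$ enters the interior of $U$ after a fixed increase of $\theta$. By (17), scale invariance and continuous dependence, so does every star with sufficiently large $y_c$.

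Choose $y_0$ so that $|\omega-1|\le\delta$ for $y\ge y_0$. At $y=y_0$, a star and the pressureless star with the same $y_c$ then differ by

$$\ell\le K(y_0/y_c)^\nu+K\sup_{y\ge y_0}|\omega_\kappa-\omega_d|.$$

For $y\le y_0$, these pressureless stars stay in a fixed compact subset of $\{0<2m<r\}$. Indeed $m$ is bounded below, $2m/r\le8/9$, and $R^2\le48\kappa$. So (8) and (16) carry the estimate uniformly to the surface. Choosing the lower end of this third range large, and then $\kappa$ large, completes the proof of convergence.

*Proof that $C_*\le7/20$.* For pressureless matter, $a=e^{2h}$ and $t\equiv p/\rho=(a-1)/(a+3)\in[0,1)$. With $Z=Y/t=4\pi r^3\rho/(r-2m)$, Eq. (7) becomes

$$\begin{aligned}\dot X&=(Z-X)(1+2X),\\\dot Z&=Z\left[2+\tfrac32(1-t^2)Z-\left(2+\frac{1+3t^2}{2t}\right)X\right],\\\dot t&=-\tfrac12(1+2t-3t^2)(X+tZ).\end{aligned}\tag{19}$$

We must show that $X\le7/6$ at the surface. We use two barriers.

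*First barrier.* The density decreases outwards, so $j\equiv Z/X\le3$. For $t\ge0$,

$$1+3t^2+3t^3\ge4.16\,t,\qquad1+3t^2+9t^3\ge5t.$$

The first inequality follows from the tangents to $t^2$ and $t^3$ at $t=0.424$. The second is $(3t-1)^2(t+1)\ge0$. They give

$$\dot Z/Z\le2-1.29\,(3X-Z)$$

at $j=1$ and $j=3$ respectively, and hence for $1\le j\le3$ by linearity.

Put $\Lambda=j+\frac{17}{12}X-3$. Near the centre,

$$j=3-\frac{3(1+3t)(1+3t^2)}{10t}X+o(X)\le3-2.4X+o(X),$$

so $\Lambda<0$ there. At a point with $\Lambda=0$ and $j\ge1$, the bound on $\dot Z$ gives

$$\dot\Lambda\le X\left(-2.71j^2+\tfrac{2689}{300}j-\tfrac{89}{12}\right)<0,$$

since the discriminant is negative. At a point with $\Lambda<0$ and $X=24/17$, we have $j<1$ and so $\dot X<0$. The solution therefore never leaves the region $\{\Lambda<0,\ X<24/17\}$. In particular

$$X<\tfrac{17}{12},\qquad Z<X\left(3-\tfrac{17}{12}X\right)\le\tfrac{27}{17}<\tfrac85.\tag{20}$$

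*Second barrier.* Put $\xi=X-\frac76$ and $J=\xi-\frac{10}3t(2-Z)$. Then $J<0$ at the centre. At an interior zero of $J$ we have $0<\xi<\frac14$ and $2Z<3X$. The latter gives

$$(1+2t-3t^2)(X+tZ)\le X+t(Z+2X).$$

Also, by (19), $t\dot Z\le Z[-X/2+t(2+\frac32Z-2X)]$. Eliminating $t$ by $J=0$, we obtain

$$\dot J\le(Z-X)(1+2X)+\tfrac{10}3X(1-Z)+\xi\left[X+\frac Z2+\frac{Z(2+\frac32Z-2X)}{2-Z}\right].$$

The right side is convex in $Z$ on $[0,\frac85]$. At $Z=0$ it equals $-\xi X<0$. At $Z=\frac85$ it equals $-\frac89+\frac{173}{30}\xi-9\xi^2$, which increases on $[0,\frac14]$ and is negative at $\xi=\frac14$.

So $\dot J<0$ at every interior zero, and $J$ stays negative. At the surface $t=0$, which gives $X\le7/6$, that is, $M/R\le7/20$. ∎

This explains the saturation seen in Ref. [5]. The physical pressure is capped at $1/8\pi\kappa$, so at large $\kappa$ it becomes negligible beside $\epsilon$, whatever the EOS. The numerical results of Ref. [4] indicate $C_*\approx0.3$.

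### C. Growth of mass and radius with $\kappa$

**Theorem 3.** *Let the EOS be causal and let $0\le\kappa_2<\kappa_1$, where $\kappa_2=0$ means GR. Consider a star at coupling $\kappa_2$ with physical central pressure $P_c$. If $\kappa_2>0$, assume $16\pi\kappa_1P_c\le1$. Then at coupling $\kappa_1$ there is a primary star with the same mass and a strictly larger radius.*

*Proof.* We use the given star as the trial star in Lemma 2. Let $(\rho,p)$ be its apparent state at an interior point, and $(\epsilon_2,P_2)$ its physical state there. Let $(\epsilon',P')$ be the state on the EOS whose apparent pressure at $\kappa_1$ is $p$, and let $\rho'$ be its apparent density. We must show that $\rho'<\rho$.

Suppose first that $\kappa_2=0$, so that $(\rho,p)=(\epsilon_2,P_2)$. With $a,b$ evaluated at $(\epsilon',P')$ and $\kappa_1$, Eq. (2) gives

$$8\pi\kappa_1(p-P')=\tfrac12(A+B)+b^2-2>b^{-2}+b^2-2\ge0,$$

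$$8\pi\kappa_1[(\epsilon'-P')-(\rho'-p)]=a^2+b^2+\frac2{ab}-4>0.$$

Thus $P'<P_2$, and causality gives $\rho'-p<\epsilon'-P'\le\rho-p$.

Now let $\kappa_2>0$. Hold $(\rho,p)$ fixed, raise $k=8\pi\kappa$ from $8\pi\kappa_2$, and follow the corresponding physical state. By (2),

$$A=1+\tfrac k2(\rho+3p),\quad B=1-\tfrac k2(\rho-p),\quad b^2=(AB)^{-1/2},\quad a^2=A^{1/2}B^{-3/2}.$$

The function $b^2$ is strictly convex in $k$ and equals $1$ at $k=0$. So $P=(1-b^2)/k$ strictly decreases. If $P$ reaches zero at some $\kappa<\kappa_1$, then $\rho=\rho_d(p;\kappa)>\rho_d(p;\kappa_1)\ge\rho'$, and we are done.

Otherwise $0\le P\le P_c$ throughout, and so $\beta\equiv b^2\ge\frac12$. With $w=a/b>1$, differentiation gives

$$k^2\frac{\partial(\epsilon-P)}{\partial k}=2-2(1+w^2)\beta+\frac{3w^4+1}{2w}\beta^2.\tag{21}$$

This quadratic in $\beta$ has discriminant $4(w-1)^2(w^3-w^2-w-1)/w$, which is negative for $1<w\le1.8$. For $w\ge1.8$, its value and slope at $\beta=\frac12$ are

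$$\frac{3w^4-8w^3+8w+1}{8w}>0,\qquad\frac{3w^4-4w^3-4w+1}{2w}>0.$$

Both numerators are positive at $w=1.8$ and increase thereafter. Hence (21) is positive.

At $\kappa_1$ we therefore reach a state with $P_1<P_2$ and $\epsilon_1-P_1>\epsilon_2-P_2$. If $P'\le P_1$, causality would give $\epsilon'<\epsilon_1$. By (3), the apparent pressure of $(\epsilon',P')$ would then be less than $p$, a contradiction. So $P'>P_1$, and (5) gives $\rho'<\rho$. ∎

In particular, no positive $\kappa$ can lower the GR maximum mass of a causal EOS. Under the stated pressure condition, a mass that is supported at one value of $\kappa$ remains supported at larger values. This justifies reading a lower limit of $\kappa$ from a heavy pulsar.

## IV. CONCLUSION

Pressureless stars control the structure of all EiBI stars with $\kappa>0$. Their primary branch is the exact lower envelope of the primary radii over all EOSs, and their maximum mass is a lower bound for every maximum mass. This gives the optimal EOS-independent limit (13) on $\kappa$. Explicit consequences are the closed formula (15) and the limit $\kappa<11M^2$ for $R\le6M$.

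At large $\kappa$, the masses and compactness of the whole stellar sequence approach the pressureless ones for every EOS. The maximum compactness therefore saturates at a universal value $C_*\le0.35$.

The limits on $\kappa$ apply to primary stars, and we do not claim them for the denser member of a pair of twins. The function $\varrho$ and the constants $\mu_*$ and $C_*$ are defined by one parameter-free differential equation. We have bounded them but have not evaluated them numerically. Rotation and negative $\kappa$ are not treated.
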